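\documentclass[reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\LO}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathop{}\!\mathrm{d}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\dom}{\operatorname{dom}}
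\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Local precision operators and the weak Markov property]{Local precision
operators and the weak Markov property: sharp dimension thresholds with
applications to fractional stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a mean-square continuous Gaussian process with values in a Hilbert
space $U$ which solves $\mathcal L X=\dot W$. Kirchner and Willems proved that
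locality of the precision operator $\mathcal L^*\mathcal L$ on test functions is
necessary for the weak Markov property of $X$, and that it is sufficient under
an additional approximation hypothesis. We determine the state spaces for which
this hypothesis can be removed. If $\dim U\le 2$, then it is automatic, and
locality alone characterizes the weak Markov property. If $\dim U\ge 3$, then
locality is not sufficient and the hypothesis is not necessary. For stationary
processes, and for local operators $\mathcal L$, locality is sufficient exactly
when $\dim U<\infty$. For stationary processes in an arbitrary Hilbert space it
is sufficient under a regularity condition on time averages.

As an application, we show that the solution to
$(\partial_t+A)^\gamma X=\dot W^Q$ is weakly Markov if and only if
$\gamma\in\mathbb N$, whenever $Q$ is boundedly invertible or commutes with the
semigroup. This dichotomy fails for a suitable injective trace-class $Q$.
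\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The conditional independence structure of a nondegenerate Gaussian vector can be
read off from the zeros of its inverse covariance matrix. This fact underlies
the use of Gaussian Markov random fields in statistics~\cite{RueHeld} and their
construction from stochastic partial differential equations~\cite{LRL}. Its
expected analog in continuous time concerns the solution to
\begin{equation}\label{eq:spde}
  \cL X(t)=\dot W(t),\qquad t\in\bbT,
\end{equation}
where $\bbT$ is an interval, $X$ takes values in a Hilbert space $U$ and
$\dot W$ is white noise. The process is called \emph{weakly Markov} if its past
and future are conditionally independent given its values in an arbitrarily
short time window. One expects this to hold precisely when the precision
operator $\cL^*\cL$ is local.

The study of this property goes back to Levinson and McKean~\cite{LM} for
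real-valued stationary processes. For random fields it was developed by
Pitt~\cite{Pitt}, Molchan~\cite{Molchan}, Kallianpur and Mandrekar~\cite{KM} and
K\"unsch~\cite{Kunsch}, among others. K\"unsch's exact criterion
\cite[Theorem~5.1]{Kunsch} involves all elements of the Cameron--Martin space:
each of them must admit cutting across a gap in its support, and the pieces must
be orthogonal. In practice, however, the precision operator is known only on
test functions. For Dirichlet forms locality is known to
suffice~\cite{Rockner}. For general forms Rozanov~\cite{Rozanov} bridges the gap
by a duality hypothesis, which he verifies under boundedness assumptions on
multiplication or translation operators. Iwata and Sch\"afer~\cite{IS} showed,
for generalized fields indexed by sections of vector bundles, that locality in
the reproducing kernel space need not imply the germ Markov property.

The closest work to ours is that of Kirchner and Willems~\cite{KW}, who extended
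Rozanov's theory to $U$-valued processes. Assuming that the test functions form
a core for $\cL$, they proved that locality of $\cL^*\cL$ on test functions is
necessary for the weak Markov property \cite[Theorem~3.8]{KW}. They proved
sufficiency under an additional hypothesis, recalled as~\eqref{eq:syn} below
\cite[Theorem~3.10]{KW}, and left the verification of this hypothesis aside
\cite[Remark~3.11]{KW}. For the equation
\begin{equation}\label{eq:frac}
  (\partial_t+A)^\gamma X(t)=\dot W^Q(t),\qquad t\in\R,
\end{equation}
they established a multiple Markov property for $\gamma\in\N$ and analytic
semigroups \cite[Theorem~4.9]{KW}. For $\gamma\notin\N$ they reduced the failure
of locality to a scalar computation, using an eigenvector of $A$, and carried
that computation out numerically \cite[Example~4.15]{KW}.

\subsection{Contributions}
We decide for which state spaces the additional hypothesis can be removed.
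Theorem~\ref{thm:main} shows that locality of the precision operator is by
itself equivalent to the weak Markov property in each of the following cases:
\begin{enumerate}[(a)]
\item $\dim U\le2$, with no further assumption on $\cL$;
\item $\dim U<\infty$ and $\cL$ is local on test functions;
\item $X$ is stationary and a regularity condition on time averages holds, which
is void if $\dim U<\infty$.
\end{enumerate}
The restrictions on the dimension are optimal. For every $U$ with $\dim U\ge3$,
Theorem~\ref{thm:three} provides a process with a local precision operator whose
past and future are not split by any bounded time window. It also provides a
weakly Markov process which violates the additional hypothesis. For
$\dim U=\infty$, Theorem~\ref{thm:infinite} gives a stationary counterexample in
which $\cL$ is a first-order differential operator with constant coefficients.

Finally, Theorem~\ref{thm:frac} states that the solution to~\eqref{eq:frac} is
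weakly Markov if and only if $\gamma\in\N$. It requires neither analyticity nor
eigenvectors, only a compatibility condition between $Q$ and the semigroup.
Example~\ref{ex:frac} shows that this condition cannot be omitted.

The main new arguments are those for (a), (b) and the counterexamples. Part~(b)
is related to the work of Kusuoka~\cite{Kusuoka} and Iwata~\cite{Iwata} on
inverses of local operators; the point here is that $\cL$ is assumed local only
on a core, with no regularity of its coefficients. The mollification used
for~(c) is classical, compare Rozanov's translation criterion
\cite[pp.~108--111]{Rozanov}. So is the principle, used for~\eqref{eq:frac},
that a local translation invariant form has a polynomial symbol.

\subsection{Outline}
Section~\ref{sec:prelim} describes the setting and translates the Markov
property to the Cameron--Martin space. The positive results are proved in
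Section~\ref{sec:positive}, and the counterexamples are constructed in
Section~\ref{sec:counter}. Section~\ref{sec:frac} treats~\eqref{eq:frac}.
Appendix~\ref{app} contains two standard auxiliary lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $U\ne\{0\}$ is a real separable Hilbert space and $\bbT\subseteq\R$
is an interval with nonempty interior. Open subintervals of $\bbT$ are nonempty
and open relative to $\bbT$. For such an interval $J$ and a Banach space $F$,
the space $C_c^\infty(J;F)$ consists of the smooth $F$-valued functions with
compact support in $J$, extended by zero. We write $H^k$ for $L^2$-based Sobolev
spaces, $\LO$ and $\LO_2$ for bounded and Hilbert--Schmidt operators, and
$\Phi^\dagger$ for the Moore--Penrose inverse of $\Phi$. Elements of
$H^1_\loc$ are identified with their continuous versions. The truncations of a
function $u$ at time $s$ are
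\[
  u^{s-}:=\one_{(-\infty,s)}u,\qquad u^{s+}:=\one_{(s,\infty)}u .
\]

\subsection{Setting}
We use \cite[Definition~3.5]{KW} with the natural filtration.

\begin{definition}
Let $I\subseteq\bbT$ be an open interval and $s\in I$. We say that $I$
\emph{splits} the process $X$ if $\sigma(X(t):t\le s)$ and $\sigma(X(t):t\ge s)$
are conditionally independent given $\sigma(X(t):t\in I)$. The process is
\emph{weakly Markov} if, for every $s\in\bbT$, the interval
$(s-\varepsilon,s+\varepsilon)\cap\bbT$ splits $X$ for all sufficiently small
$\varepsilon>0$.
\end{definition}

The conditioning $\sigma$-algebra may be adjoined to both of the others, so the
choice of $s\in I$ does not matter.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}[(i)]
\item\label{ass:i} The linear operator
$\cL\colon\dom\cL\subseteq L^2(\bbT;U)\to L^2(\bbT;U)$ is bijective with bounded
inverse. The $U$-valued Gaussian process $(X(t))_{t\in\bbT}$ is mean-square
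continuous and \emph{colored by} $\cL^{-1}$: for $\phi\in C_c^\infty(\bbT;U)$,
the variable $\langle X,\phi\rangle_{L^2}$ is centered with variance
$\|\cL^{-*}\phi\|_{L^2}^2$, where $\cL^{-*}:=(\cL^{-1})^*$.
\item\label{ass:ii} The Banach space $F$ is continuously and densely embedded in
$U$, the space $\cD:=C_c^\infty(\bbT;F)$ is contained in $\dom\cL$, and $\cL\cD$
is dense in $L^2(\bbT;U)$.
\end{enumerate}
\end{assumption}

This is the setting of \cite[Theorems~3.8 and~3.10]{KW}, with the norm on $F$
made explicit. If $\dim U<\infty$, then $F=U$. We define the Hilbert space
\[
  \cH:=\dom\cL,\qquad \langle u,v\rangle_\cH:=\langle\cL u,\cL v\rangle_{L^2}.
\]
It is continuously embedded in $L^2(\bbT;U)$, and part~\ref{ass:ii} says that
$\cD$ is dense in it. The precision operator is called \emph{local} if
\begin{equation}\label{eq:loc}\tag{Loc}
  \langle\phi,\psi\rangle_\cH=0\quad\text{whenever }\phi,\psi\in\cD
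  \text{ and }\max\supp\phi<\min\supp\psi .
\end{equation}
This is the locality condition of~\cite{KW}, since a test function supported
outside a closed interval is the sum of a left and a right part. The additional
hypothesis of \cite[Theorem~3.10]{KW} reads as follows, once their reproducing
kernel space is identified with $\cH$ by Lemma~\ref{lem:cm} below:
\begin{equation}\label{eq:syn}\tag{Syn}
  \parbox{0.8\textwidth}{for every open interval $J\subseteq\bbT$, each
  $u\in\cH$ which vanishes on an $\varepsilon$-neighborhood of
  $\bbT\setminus J$ lies in the $\cH$-closure of $C_c^\infty(J;F)$.}
\end{equation}

\subsection{The Cameron--Martin space}
For $J\subseteq\bbT$ let $\fH(J)\subseteq L^2(\Omega)$ be the closed span of the
variables $\langle X(t),x\rangle_U$ with $t\in J$ and $x\in U$.

\begin{lemma}\label{lem:cm}
Under Assumption~\textup{\ref{ass}\ref{ass:i}}, the map
$\xi\mapsto u_\xi:=\E[\xi X(\,\cdot\,)]$ is unitary from $\fH(\bbT)$ onto $\cH$.
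In particular, the elements of $\cH$ are continuous functions and point
evaluations are bounded on $\cH$. If $\bbT=\R$ and $X$ is stationary, then the
translations form a strongly continuous unitary group on $\cH$.
\end{lemma}

\begin{proof}
By mean-square continuity, the variables $\langle X,\phi\rangle_{L^2}$ with
$\phi\in C_c^\infty(\bbT;U)$ are dense in $\fH(\bbT)$. The functions
$\cL^{-*}\phi$ are dense in $L^2(\bbT;U)$ because $\cL^{-1}$ is injective. Hence
$\langle X,\phi\rangle_{L^2}\mapsto\cL^{-*}\phi$ extends to a unitary map. If it
sends $\xi$ to $f$, then
$\langle u_\xi,\phi\rangle_{L^2}=\langle f,\cL^{-*}\phi\rangle_{L^2}$ for all
$\phi$, so that $u_\xi=\cL^{-1}f$. In the stationary case, the translations on
$\cH$ correspond to the time shifts on $\fH(\R)$.
\end{proof}

The next lemma is a version of K\"unsch's criterion \cite[Theorem~5.1]{Kunsch}.

\begin{lemma}\label{lem:split}
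Let Assumption~\textup{\ref{ass}\ref{ass:i}} hold, let $I\subseteq\bbT$ be an
open interval and let $s\in I$. Then $I$ splits $X$ if and only if every
$u\in\cH$ which vanishes on $I$ satisfies $u^{s\pm}\in\cH$ and
$\langle u^{s-},u^{s+}\rangle_\cH=0$.
\end{lemma}

\begin{proof}
Let $I_-$ and $I_+$ be the unions of $I$ with the parts of $\bbT$ to its left
and to its right. By Gaussianity, $I$ splits $X$ if and only if
$\fH(I_-)\ominus\fH(I)$ is orthogonal to $\fH(I_+)\ominus\fH(I)$. Let $Z$ and
$Z_\pm$ be the spaces of functions in $\cH$ which vanish on $I$ and on $I_\pm$.
By Lemma~\ref{lem:cm} they correspond to $\fH(I)^\perp$ and $\fH(I_\pm)^\perp$.
The condition therefore reads $Z\ominus Z_-\perp Z\ominus Z_+$, that is,
$Z\ominus Z_-\subseteq Z_+$. Since $Z_-\cap Z_+=\{0\}$, this holds if and only
if $Z$ is the orthogonal sum of $Z_-$ and $Z_+$.
\end{proof}

In particular, we recover \cite[Theorem~3.8]{KW}: under Assumption~\ref{ass},
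the weak Markov property implies~\eqref{eq:loc}.

\subsection{Local spaces}
By a \emph{local space} on $\bbT$ we mean a Hilbert space $\cH$ of continuous
functions $\bbT\to U$ which is continuously embedded in $L^2(\bbT;U)$, has
bounded point evaluations, contains $\cD$ as a dense subspace and
satisfies~\eqref{eq:loc}. By the closed graph theorem, for every compact
interval $K\subseteq\bbT$ there are $M\in\N$ and $C_K<\infty$ such that
\begin{equation}\label{eq:order}
  \|\phi\|_\cH\le C_K\max_{j\le M}\sup_t\|\phi^{(j)}(t)\|_F
  \qquad\text{for }\phi\in\cD\text{ with }\supp\phi\subseteq K .
\end{equation}

For $s\in\bbT$ let $\cH_s^-$ and $\cH_s^+$ be the closures in $\cH$ of the test
functions supported in $(-\infty,s)$ and in $(s,\infty)$. These subspaces are
orthogonal. We denote the orthogonal projections onto them by $P_s^\pm$ and set
\[
  P_s^0:=\id-P_s^--P_s^+ .
\]
Elements of $\cH_s^-$ vanish at all $t\ge s$, and elements of $\cH_s^+$ vanish
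at all $t\le s$. Thus $P_s^0u=0$ implies $u(s)=0$ and $u^{s\pm}=P_s^\pm u$. By
Lemma~\ref{lem:split}, every open interval splits $X$ as soon as $\cH=\dom\cL$
is a local space with the following property:
\begin{equation}\label{eq:cut}\tag{Cut}
  \text{if $u\in\cH$ vanishes on an open interval $I$, then $P_s^0u=0$ for some
  $s\in I$.}
\end{equation}

\section{Locality as a characterization of the weak Markov property}
\label{sec:positive}

\subsection{Main result}
We call the operator $\cL$ itself \emph{local} if
$\supp\cL\phi\subseteq\supp\phi$ for all $\phi\in\cD$. This
implies~\eqref{eq:loc}.

\begin{theorem}\label{thm:main}
Let Assumption~\textup{\ref{ass}} hold, together with one of the following:
\begin{enumerate}[\normalfont(a)]
\item\label{main:a} $\dim U\le2$;
\item\label{main:b} $\dim U<\infty$ and $\cL$ is local;
\item\label{main:c} $\bbT=\R$, the process $X$ is stationary, and
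\begin{equation}\label{eq:avg}
  \int_\R\rho(t)u(t)\rd t\in F\qquad
  \text{for all }u\in\dom\cL,\ \rho\in C_c^\infty(\R).
\end{equation}
\end{enumerate}
Then $X$ is weakly Markov if and only if~\eqref{eq:loc} holds. In
case~\ref{main:a}, condition~\eqref{eq:loc} moreover implies~\eqref{eq:syn}.
\end{theorem}

Condition~\eqref{eq:avg} is void if $F=U$, and hence if $\dim U<\infty$. In view
of Section~\ref{sec:prelim}, the theorem follows from
Propositions~\ref{prop:two}, \ref{prop:localL} and~\ref{prop:stat}, which
establish~\eqref{eq:cut} in the three cases.

\subsection{Reduction to Taylor polynomials}\label{subsec:jets}
Let $U=\R^d$ and let $\cH$ be a local space. Fix a nondegenerate compact
interval $K$ in the interior of $\bbT$ and a function
$\zeta\in C_c^\infty(\bbT)$ with $\zeta=1$ on $K$. For $s$ in the interior
$K^\circ$ and $j\ge0$ define $e_j(s),T_j(s)\in\LO(\R^d;\cH)$ by
\[
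  [e_j(s)x](t):=\zeta(t)\frac{(t-s)^j}{j!}\,x,\qquad T_j(s):=P_s^0e_j(s).
\]
Note that $e_j'=-e_{j-1}$ for $j\ge1$.

\begin{lemma}\label{lem:jets}
With $M$ as in~\eqref{eq:order}, we have $T_j=0$ for $j>M$ and
\[
  P_s^0\phi=\sum_{j=0}^MT_j(s)\phi^{(j)}(s),\qquad\phi\in\cD,\ s\in K^\circ.
\]
Consequently, $\ran P_s^0=\sum_{j\le M}\ran T_j(s)$ has dimension at most
$d(M+1)$.
\end{lemma}

\begin{proof}
Suppose that $\phi^{(j)}(s)=0$ for $0\le j\le M$. Let $\eta\in C_c^\infty(\R)$
equal one near zero and put $\eta_\varepsilon(t):=\eta((t-s)/\varepsilon)$. Then
$\|\eta_\varepsilon\phi\|_\cH=O(\varepsilon)$ by Taylor's theorem
and~\eqref{eq:order}, while $(1-\eta_\varepsilon)\phi\in\cH_s^-+\cH_s^+$. Hence
$P_s^0\phi=0$. This gives the first two assertions, and the last follows from
the density of $\cD$.
\end{proof}

\subsection{Dimensions one and two}
If~\eqref{eq:cut} fails for a function $u$, then $P_s^0u$ looks like a nonzero
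derivative of some order $k$, although $u$ vanishes near $s$. The proof below
excludes this when the derivatives of order $k$ contribute either $d$ dimensions
or one dimension to $\ran P_s^0$. For $d\le2$ there is no other possibility.

\begin{proposition}\label{prop:two}
If $d\le2$, then every local space satisfies~\eqref{eq:cut} and~\eqref{eq:syn}.
\end{proposition}

\begin{proof}
Let $u\in\cH$ vanish on $I$, and assume for a contradiction that $P_s^0u\ne0$
for all $s\in I$. Choose $K\subseteq I$ as in Subsection~\ref{subsec:jets}.

\textbf{Step 1: Choice of a subinterval.}
For $v\in\cH$ the functions $s\mapsto\|P_s^\pm v\|_\cH^2$ are monotone, and
\[
  \|P_s^\pm v-P_t^\pm v\|_\cH^2
  =\bigl|\|P_s^\pm v\|_\cH^2-\|P_t^\pm v\|_\cH^2\bigr|.
\]
Hence $s\mapsto P_s^\pm v$ is continuous outside a countable set. There is thus
a set $C\subseteq K^\circ$, with countable complement in $K^\circ$, on which
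$s\mapsto P_s^0u$ and all $T_j$ are continuous. Put
\[
  V_j(s):=\sum_{i\ge j}\ran T_i(s),\qquad 0\le j\le M+1 .
\]
By Lemma~\ref{lem:rank}, there are $s_0\in C$ and $a<s_0<b$ in $K^\circ$ such
that the dimensions of all the spaces $V_j(s)$ and $V_j(s)+\R P_s^0u$ are
constant on $C\cap[a,b]$. We have $0\ne P_s^0u\in V_0(s)$ and
$V_{M+1}(s)=\{0\}$. So there is an index $k$ with
\begin{equation}\label{eq:k}
  P_s^0u\in V_k(s)\setminus V_{k+1}(s),\qquad s\in C\cap[a,b].
\end{equation}
The constant $m:=\dim V_k(s)-\dim V_{k+1}(s)$ lies between $1$ and $d$. Since
$d\le2$, we have $m=d$ or $m=1$.

We call a function \emph{regular} if it is continuous and bounded on
$C\cap[a,b]$. The finitely many projections and Moore--Penrose inverses used
below are continuous by Lemma~\ref{lem:rank}. After shrinking $[a,b]$ around
$s_0$, they are regular.

\textbf{Step 2: The case $m=d$.}
Let $\Pi(s)$ be the orthogonal projection onto $V_{k+1}(s)^\perp$. Then
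$\Pi(s)T_k(s)$ is injective, and $B:=(\Pi T_k)^\dagger\Pi$ is regular with
$BT_k=\id$ and $BT_j=0$ for $j>k$. By~\eqref{eq:k}, the function
$g(s):=B(s)P_s^0u$ has no zeros in $C\cap[a,b]$. Choose $\phi_\nu\in\cD$ with
$\phi_\nu\to u$ in $\cH$. Lemma~\ref{lem:jets} gives
\begin{equation}\label{eq:conv}
  \phi_\nu^{(k)}(s)+\sum_{j<k}B(s)T_j(s)\phi_\nu^{(j)}(s)
  =B(s)P_s^0\phi_\nu\longrightarrow g(s)
\end{equation}
uniformly on $C\cap[a,b]$. Moreover, $\phi_\nu\to0$ in $L^2(a,b)$. We use the
standard interpolation inequality in $L^2(a,b)$, valid for every
$\varepsilon>0$:
\[
  \sum_{j<k}\|\phi^{(j)}\|_{L^2}
  \le\varepsilon\|\phi^{(k)}\|_{L^2}+C_\varepsilon\|\phi\|_{L^2}.
\]
Together with~\eqref{eq:conv}, it shows first that $(\phi_\nu^{(k)})$ is bounded
in $L^2(a,b)$, and then that $\phi_\nu^{(j)}\to0$ for $j<k$. Hence
$\phi_\nu^{(k)}\to g$ in $L^2(a,b)$. But $\phi_\nu^{(k)}\to0$ in the sense of
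distributions on $(a,b)$, so $g=0$ a.e., a contradiction.

\textbf{Step 3: The case $m=1$; a control system.}
Let $n\ge k$ be the largest index with $V_n\ne\{0\}$. By~\eqref{eq:k}, the map
\[
  \Phi(s)(\alpha,x_{k+1},\dots,x_n):=\alpha P_s^0u+\sum_{j=k+1}^nT_j(s)x_j
\]
has range $V_k(s)$, so its rank is constant. The components of $\Phi^\dagger T_k$
are regular functions $\beta$ and $B_j$, with values in $\R^{1\times d}$ and
$\R^{d\times d}$, such that
\begin{equation}\label{eq:feedback}
  T_k(s)x=(\beta(s)x)\,P_s^0u+\sum_{j=k+1}^nT_j(s)B_j(s)x,\qquad x\in\R^d.
\end{equation}
Given $f\in C_c^\infty((a,b);\R^d)$, put $y_{n+1}:=f$. Let
$(\chi,y_{k+1},\dots,y_n)$ be the Lipschitz continuous solution on $[a,b]$ of
the linear system
\begin{equation}\label{eq:ode}
  \chi'=\beta y_{k+1},\qquad y_j'=y_{j+1}+B_jy_{k+1}\quad(k<j\le n),
\end{equation}
with zero initial values at $a$. Define a Lipschitz path in a finite-dimensional
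subspace of $\cH$ by
\[
  w_f(s):=\chi(s)u+\sum_{j=k+1}^{n+1}e_j(s)y_j(s).
\]
It depends linearly on $f$, and $w_f(s)$ depends only on $f|_{[a,s]}$. We have
$w_f(a)=0$, and the function $w_f(s)$ vanishes at the point $s$.
By~\eqref{eq:ode},
\[
  w_f'=(\beta y_{k+1})u+\sum_{j=k+1}^ne_jB_jy_{k+1}-e_ky_{k+1}+e_{n+1}f' .
\]
Hence~\eqref{eq:feedback} and $T_{n+1}=0$ yield $P_s^0w_f'(s)=0$ for a.e.\ $s$.

We claim that
\begin{equation}\label{eq:claim}
  w_f(b)=0\quad\Longrightarrow\quad P_t^0w_f(t)=0\ \text{ for all }t\in[a,b].
\end{equation}
Consider the Bochner integral $v:=\int_a^bP_s^+w_f'(s)\rd s\in\cH$. For
$t\in[a,b]$ we have $w_f(t)=\int_a^t(P_s^-+P_s^+)w_f'(s)\rd s$, so that
\begin{equation}\label{eq:glue}
  v-w_f(t)=\int_t^bP_s^+w_f'(s)\rd s-\int_a^tP_s^-w_f'(s)\rd s
  \in\cH_t^++\cH_t^- .
\end{equation}
Evaluating at the point $t$ gives $v(t)=0$ for $t\in[a,b]$. Moreover
$v\in\cH_a^+$, and if $w_f(b)=0$, then~\eqref{eq:glue} with $t=b$ shows
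$v\in\cH_b^-$. In that case $v$ vanishes on all of $\bbT$, so $v=0$ in $\cH$.
Applying $P_t^0$ to~\eqref{eq:glue} proves~\eqref{eq:claim}.

\textbf{Step 4: The case $m=1$; choice of the control.}
We first show that every open interval $J\subseteq(a,b)$ contains a point $t$
such that $P_t^0w_f(t)\ne0$ for some $f\in C_c^\infty(J;\R^d)$. Take
$t\in C\cap J$ and $x\in\R^d$ with $T_n(t)x\ne0$. Let $f=\rho_\varepsilon x$,
where $\rho_\varepsilon\in C_c^\infty((t-\varepsilon,t))$ is nonnegative with
integral one, and let $\varepsilon\downarrow0$. If $n>k$, the solution
of~\eqref{eq:ode} vanishes up to time $t-\varepsilon$ and is bounded uniformly
in $\varepsilon$ by Gronwall's inequality. Hence $y_n(t)\to x$, while $\chi(t)$
and $y_j(t)$ for $k<j<n$ tend to zero. If $n=k$, then $\chi(t)\to\beta(t)x$ by
the continuity of $\beta$. In both cases, using~\eqref{eq:feedback} in the
second, we obtain $P_t^0w_f(t)\to T_n(t)x\ne0$.

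Let $N:=1+d(n-k)$. Apply the preceding observation to disjoint intervals
$J_0,\dots,J_N$, ordered from left to right, to obtain points $t_i$ and controls
$f_i$. Some nontrivial combination $f=\sum_ic_if_i$ satisfies the $N$ linear
conditions $\chi(b)=0$ and $y_j(b)=0$ for $k<j\le n$. Then $w_f(b)=0$. If $i$ is
the first index with $c_i\ne0$, then $w_f(t_i)=c_iw_{f_i}(t_i)$, which
contradicts~\eqref{eq:claim}. This proves~\eqref{eq:cut}.

\textbf{Step 5: Proof of~\eqref{eq:syn}.}
Let $u$ vanish on an $\varepsilon$-neighborhood of $\bbT\setminus J$. If $\bbT$
has points to the left of $J$, then~\eqref{eq:cut} gives $s\in J$, arbitrarily
close to the left endpoint of $J$, with $u\in\cH_s^+$. Now $\cH_s^+$ is itself a
local space on $\bbT\cap(s,\infty)$, and we replace $\cH$ by it. If $\bbT$ has
points to the right of $J$, we apply~\eqref{eq:cut} once more, near the right
endpoint of $J$. It follows that $u$ lies in the closure of
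$C_c^\infty(J;\R^d)$.
\end{proof}

\subsection{Local operators in finite dimensions}
If $\cL$ is local, the noise enters $\ran P_s^0$ through at most $d$ directions
at each time. This allows a dimension count.

\begin{proposition}\label{prop:localL}
Let Assumption~\textup{\ref{ass}} hold with $U=\R^d$, $d\in\N$. If $\cL$ is
local, then $\cH$ satisfies~\eqref{eq:cut}.
\end{proposition}

\begin{proof}
Let $u\in\cH$ vanish on $I$ and choose $K\subseteq I$ as in
Subsection~\ref{subsec:jets}.

\textbf{Step 1: An absolutely continuous basis.}
Let $\cG_s^\pm$ be the space of all $g\in L^2(\bbT;\R^d)$ with $g=g^{s\pm}$ and
$g\perp\cL\cH_s^\pm$. Since $\cL\colon\cH\to L^2$ is unitary and local,
\[
  \cL(\ran P_s^0)=\cG_s^-\oplus\cG_s^+ .
\]
Call a family $(g^s)_{s\in J}$, indexed by an open interval
$J\subseteq K^\circ$, \emph{admissible} if there is $g\in L^2$ such that either
$g^s=g^{s-}\in\cG_s^-$ for all $s\in J$, or $g^s=-g^{s+}\in\cG_s^+$ for all
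$s\in J$. Truncations depend continuously on $s$ in $L^2$. By locality, each
element of $\cG_s^+$ generates an admissible family to the right of $s$, and
each element of $\cG_s^-$ generates one to the left of $s$.

Choose $J$ and admissible families $g_1^s,\dots,g_n^s$ which are linearly
independent for every $s\in J$, with $n$ as large as possible. This can be done
since $n\le d(M+1)$ by Lemma~\ref{lem:jets}. These vectors span
$\cG_s^-\oplus\cG_s^+$ for every $s\in J$. Indeed, an element of $\cG_s^-$ or
$\cG_s^+$ outside their span would give $n+1$ independent families on a short
interval adjacent to $s$.

Define $\ell_s\colon\cH\to\R^n$ by
$\ell_s(v):=(\langle g_i^s,\cL v\rangle_{L^2})_{i=1}^n$. The components of
$\ell_s$ form a basis of the bounded functionals which vanish on
$\cH_s^-+\cH_s^+$. For every $v\in\cH$, the function $s\mapsto\ell_s(v)$ is
absolutely continuous with
\begin{equation}\label{eq:state}
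  \tfrac{\mathrm d}{\mathrm ds}\ell_s(v)=G(s)[\cL v](s)\quad\text{a.e.},
\end{equation}
where the $n\times d$ matrix $G(s)$ has rows $g_i(s)$.

\textbf{Step 2: Matrix form.}
The matrices $a_j(s):=\ell_s\circ e_j(s)\in\R^{n\times d}$ are absolutely
continuous and vanish for $j>M$. Put $a_{-1}:=0$ and $b_j:=a_j'+a_{j-1}$. By
Lemma~\ref{lem:jets} and~\eqref{eq:state}, every $\phi\in\cD$ satisfies
\begin{equation}\label{eq:ab}
  \ell_s(\phi)=\sum_{j=0}^{M+1}a_j(s)\phi^{(j)}(s),\qquad
  G(s)[\cL\phi](s)=\sum_{j=0}^{M+1}b_j(s)\phi^{(j)}(s)\quad\text{a.e.}
\end{equation}
Consider the block matrices $\mathbf a:=(a_0,\dots,a_{M+1})$ and
$\mathbf b:=(b_0,\dots,b_{M+1})$. The density of $\cD$ gives
$\rank\mathbf a=n$. Applying~\eqref{eq:ab} to $\zeta$ times the elements of a
basis of the polynomials of degree at most $M+1$, we find
$\ran\mathbf b\subseteq\ran G$ a.e. Hence $\rank\mathbf b\le d$ a.e.

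Let $y(s):=\ell_s(u)$. Choose $\phi_\nu\in\cD$ with $\phi_\nu\to u$ in $\cH$ and
$\cL\phi_\nu\to\cL u$ a.e. Since the range of a matrix is closed,
\eqref{eq:state} and~\eqref{eq:ab} show that for a.e.\ $s$ there is
$\xi(s)\in\R^{d(M+2)}$ with
\[
  y(s)=\mathbf a(s)\xi(s),\qquad y'(s)=\mathbf b(s)\xi(s).
\]

\textbf{Step 3: The dimension count.}
Let $\cN(s)$ be the row space of $\mathbf a(s)$, and let $\cR(s)$ be the sum of
the row spaces of $\mathbf a(s)$ and $\mathbf b(s)$. Denote by $\cN_j(s)$ and
$\cR_j(s)$ the subspaces of rows whose blocks of index greater than $j$ vanish.
Evaluation at $s$ is bounded on $\cH$ and vanishes on $\cH_s^\pm$, so it is a
linear function of $\ell_s$. Hence $\cN_0=\cR_0$ has dimension $d$, and this
space annihilates $\xi(s)$ because $u(s)=0$.

For $0\le j\le M$ let $\pi_j(s)$ be the orthogonal projection of $\R^n$ onto the
orthogonal complement of the range of $(a_{j+1},\dots,a_{M+1})(s)$. By
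Lemma~\ref{lem:rank}, we may shrink $J$ so that all $\pi_j$ are locally
absolutely continuous. For a constant row vector $c_0$ put $c:=c_0\pi_j$ and
\[
  r:=c\,\mathbf a,\qquad \dot r:=c'\mathbf a+c\,\mathbf b .
\]
As $c_0$ varies, $r(s)$ runs through $\cN_j(s)$. The $i$th block of $\dot r$ is
$(ca_i)'+ca_{i-1}$. Thus, outside a null set independent of $c_0$, we have
$\dot r\in\cR_{j+1}$, and the $(j+1)$th block of $\dot r$ equals the $j$th block
of $r$. With $\cN_{-1}:=\{0\}$, it follows that
\[
  \dim\cR_{j+1}-\dim\cR_j\ge\dim\cN_j-\dim\cN_{j-1},\qquad 0\le j\le M .
\]
The right-hand sides sum to $n$, and the left-hand sides sum to
$\dim\cR-d\le n$. So equality holds throughout, and $\cR_{j+1}$ is spanned by
$\cR_j$ and the rows $\dot r$.

Suppose that $\cR_j$ annihilates $\xi$ a.e. Then $cy=r\xi=0$ a.e., hence
everywhere, and therefore $\dot r\xi=(cy)'=0$ a.e. So $\cR_{j+1}$ annihilates
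$\xi$ a.e.\ as well. By induction, $y=\mathbf a\xi=0$ a.e.\ on $J$. Finally,
$y(s)=0$ means that $P_s^0u=0$.
\end{proof}

\subsection{Stationary processes}

\begin{proposition}\label{prop:stat}
In the situation of Theorem~\textup{\ref{thm:main}\ref{main:c}},
condition~\eqref{eq:loc} implies~\eqref{eq:cut}.
\end{proposition}

\begin{proof}
Let $u\in\cH$ vanish on $(s-2\delta,s+2\delta)$, and let $\phi_\nu\in\cD$
converge to $u$ in $\cH$. Fix $\rho\in C_c^\infty((-\delta,\delta))$. By
Lemma~\ref{lem:cm}, the test functions $\rho*\phi_\nu$ converge to $\rho*u$ in
$\cH$. By~\eqref{eq:avg} and the closed graph theorem, the operators
$\Lambda_jv:=\int\rho^{(j)}(-r)v(r)\rd r$ are bounded from $\cH$ to $F$. For
$|t-s|\le\delta$ we have $\Lambda_j[u(t+\cdot)]=0$, and thus
\[
  \|(\rho*\phi_\nu)^{(j)}(t)\|_F
  =\|\Lambda_j[(\phi_\nu-u)(t+\cdot)]\|_F
  \le\|\Lambda_j\|\,\|\phi_\nu-u\|_\cH .
\]
Let $\eta\in C_c^\infty((s-\delta,s+\delta))$ equal one near $s$. Then
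$\eta\,(\rho*\phi_\nu)\to0$ in $\cH$ by~\eqref{eq:order}. Hence $\rho*u$ is the
limit of the functions $(1-\eta)(\rho*\phi_\nu)\in\cH_s^-+\cH_s^+$, so that
$P_s^0(\rho*u)=0$. Letting $\rho$ run through an approximate identity gives
$P_s^0u=0$.
\end{proof}

\section{Optimality of the dimension thresholds}\label{sec:counter}

\subsection{Main results}
In this section $\bbT=\R$.

\begin{theorem}\label{thm:three}
Let $3\le\dim U\le\infty$. For each of the following statements there are
$\cL$, $X$ and $F$ which satisfy Assumption~\textup{\ref{ass}},
condition~\eqref{eq:loc} and that statement:
\begin{enumerate}[\normalfont(a)]
\item\label{three:a} No bounded open interval splits $X$. In particular, $X$ is
not weakly Markov.
\item\label{three:b} The process $X$ is weakly Markov, but~\eqref{eq:syn} fails.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:infinite}
Let $\dim U=\infty$. There are $\cL$, $X$ and $F$ satisfying
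Assumption~\textup{\ref{ass}} such that $X$ is stationary,
\[
  \cL\phi=B_1\phi'+B_0\phi,\qquad\phi\in\cD,
\]
for some $B_0,B_1\in\LO(F;U)$, and no bounded open interval splits $X$.
\end{theorem}

Together with Theorem~\ref{thm:main}, these results give the following
classification.

\begin{corollary}
Fix $U$ and consider all $\cL$, $X$ and $F$ satisfying
Assumption~\textup{\ref{ass}} on $\R$. Locality of the precision operator is
equivalent to the weak Markov property throughout this class if and only if
$\dim U\le2$. Within the subclass of stationary processes, and within the
subclass of local operators $\cL$, the equivalence holds if and only if
$\dim U<\infty$.
\end{corollary}

Both non-Markov examples contain a hidden component whose derivative can be
recovered from a bounded time window, while its level cannot.

\begin{lemma}\label{lem:hidden}
Let Assumption~\textup{\ref{ass}\ref{ass:i}} hold, and let $u\mapsto\kappa_u$ be
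a linear map from $\cH$ to $H^1(\R)$ with the following properties:
\begin{enumerate}[\normalfont(i)]
\item\label{hid:i} If $u$ vanishes on an open interval, then $\kappa_u$ is
constant there.
\item\label{hid:ii} For every bounded open interval $I$ there is $u\in\cH$ with
$u=0$ and $\kappa_u=1$ on $I$.
\end{enumerate}
Then no bounded open interval splits $X$.
\end{lemma}

\begin{proof}
Suppose that $I\ni s$ splits $X$, and take $u$ as in~\ref{hid:ii}. By
Lemma~\ref{lem:split}, the functions $u^{s\pm}$ belong to $\cH$. Each vanishes
on a half-line containing $I$. By~\ref{hid:i} and square integrability,
$\kappa_{u^{s\pm}}$ vanishes on that half-line. So $\kappa_u=0$ on $I$, a
contradiction.
\end{proof}

\subsection{A construction in three dimensions}
Choose disjoint Borel sets $E,G\subseteq\R$ such that each of $E$, $G$ and
$\R\setminus(E\cup G)$ meets every open interval in positive measure. To obtain
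them, enumerate the intervals with rational endpoints, and select in each one
three disjoint, compact, nowhere dense sets of positive measure which avoid all
sets selected earlier. We will repeatedly use that a continuous function which
vanishes a.e.\ on the intersection of an open interval with one of the three
sets vanishes on that interval.

Define a function $c$ by
\[
  c(0)=0,\qquad c'(t)=\exp\Bigl(-t^2+\int_0^t\one_G(\tau)\rd\tau\Bigr).
\]
Then $c'>0$ and $c''=(\one_G-2t)c'$, and $c$, $c'$ and $c''$ are bounded. Let
$D:=\partial_t+1$. This is an isomorphism from $H^{j+1}(\R)$ onto $H^j(\R)$ for
every $j$, with $D^{-1}f(t)=\int_{-\infty}^te^{\tau-t}f(\tau)\rd\tau$. The same
formula defines bounded Lipschitz functions
\[
  \alpha_1:=D^{-1}\one_E,\qquad\alpha_2:=D^{-1}(\one_Ec),\qquad
  \alpha_3:=D^{-1}(\one_Ec').
\]
We write $\R^3$-valued functions as $(\Psi,\theta)$ with $\Psi=(\psi_1,\psi_2)$,
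and set
\[
  \sK\Psi:=\psi_1+c\psi_2,\qquad
  \sM\Psi:=\alpha_1\psi_1'+\alpha_2\psi_2'+\alpha_3\psi_2 .
\]
Since $D(\alpha\psi)=(D\alpha)\psi+\alpha\psi'$, smooth functions $\Psi$ satisfy
\begin{equation}\label{eq:comm}
  D(\sM\Psi)=\sM(\Psi')+\one_E(\sK\Psi)' .
\end{equation}
Below, $\sK\Psi^{(j)}$ and $\sM\Psi^{(j)}$ denote these operators applied to
$\Psi^{(j)}$. We regard $L^2(E)$ as a subspace of $L^2(\R)$ and introduce the
Hilbert spaces
\[
  \cK_i:=H^1(\R;\R^2)\times L^2(E)^3\times H^i(\R)\times H^1(\R),\qquad i=1,2 .
\]
The precision form of the non-Markov example will be
$\|\Lambda\phi\|_{\cK_2}^2$, where $\Lambda$ is the differential operator on
$\cD=C_c^\infty(\R;\R^3)$ given by
\begin{equation}\label{eq:Lambda}
  \Lambda(\Psi,\theta):=\Bigl(\Psi,\ \bigl(\one_E(\sK\Psi^{(j)})'\bigr)_{j=1}^3,\
  \sK\Psi^{(4)},\ D^6\theta+\sM\Psi^{(5)}\Bigr).
\end{equation}
The roughness of the coefficients makes the components of $\Lambda$ independent
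of each other after completion.

\begin{lemma}\label{lem:dense}
The space $\Lambda\cD$ is dense in $\cK_2$.
\end{lemma}

\begin{proof}
Since $D^6C_c^\infty(\R)$ is dense in $H^1(\R)$ and $\theta$ occurs only in the
last component, we may disregard that component. Consider a bounded functional
which annihilates the range of the remaining components. It is given by
$f_1,f_2\in H^{-1}(\R)$, $g_1,g_2,g_3\in L^2(E)$ and $h\in H^{-2}(\R)$ such that
\[
  \langle f_1,\psi_1\rangle+\langle f_2,\psi_2\rangle
  +\sum_{j=1}^3(-1)^{j+1}\int_\R g_j\,(\sK\Psi^{(j)})'\rd t
  +\langle h,\sK\Psi^{(4)}\rangle=0
\]
for all $\Psi\in C_c^\infty(\R;\R^2)$. We must show that it is zero. Define the
distributions
\[
  w_3:=h+g_3,\qquad w_2:=w_3'+g_2,\qquad w_1:=w_2'+g_1 .
\]
Taking $\psi_2=0$ gives $w_1''=-f_1\in H^{-1}(\R)$. Successively,
$w_1,w_2,w_3\in H^1_\loc$ and $h\in L^2_\loc$. Taking $\psi_1=0$ gives
\[
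  f_2+\sum_{j=1}^3\bigl[(cg_j)^{(j+1)}-(c'g_j)^{(j)}\bigr]+(ch)^{(4)}=0 .
\]
This says that $W''=(c'g_1)'-f_2\in H^{-1}(\R)$, where
\begin{align*}
  W&:=\bigl[(cw_3)'+cg_2-c'g_3\bigr]'+cg_1-c'g_2\\
   &\phantom{:}=[c'h+cw_2]'+cg_1-c'g_2
    =(c'h)'-c'g_2+c'w_2+cw_1 .
\end{align*}
Consequently,
\begin{equation}\label{eq:reg}
  (c'h)'-c'g_2\in H^1_\loc .
\end{equation}
In particular, $c'h$ and hence $h$ belong to $H^1_\loc$. So $g_3=w_3-h$ is
continuous and vanishes a.e.\ outside $E$, which forces $g_3=0$. Now $h=w_3$ and
$h'=w_2-g_2$. Dividing~\eqref{eq:reg} by $c'$, we find
\[
  (\one_G-2t)h+w_2-2g_2\in H^1_\loc,\qquad\text{and thus}\qquad
  \one_Gh-2g_2\in H^1_\loc .
\]
The last function vanishes a.e.\ outside $E\cup G$, so it is zero. Since $E$ and
$G$ are disjoint, $g_2=0$ and $h=0$ a.e.\ on $G$. By continuity, $h=0$. It
follows that $w_3=w_2=0$, so $g_1=w_1$ is continuous and therefore zero.
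Finally, $f_1=f_2=0$.
\end{proof}

Next we reconstruct a function from these components. For
$z=(\Psi,q_1,q_2,q_3,p,r)\in\cK_1$ put $q_0:=\one_E(\sK\Psi)'$, $q_4:=\one_Ep$
and $r_5:=r$. Let $r_4,\dots,r_0,\theta\in H^1(\R)$ be the unique solutions of
\begin{equation}\label{eq:chain}
  Dr_j=r_{j+1}+q_j\quad(0\le j\le4),\qquad D\theta=r_0-\sM\Psi .
\end{equation}
Then $Rz:=(\Psi,\theta)$ defines a bounded operator
$R\colon\cK_1\to H^1(\R;\R^3)$.

\begin{lemma}\label{lem:R}
If $Rz$ vanishes on an open interval $I$, then $z$ vanishes on $I$, and
$(Rz)^{s\pm}=R(z^{s\pm})$ for $s\in I$. In particular, $R$ is injective.
\end{lemma}

\begin{proof}
By~\eqref{eq:chain} we have $r_0=0$ on $I$. If $r_j=0$ on $I$ for some $j\le4$,
then $r_{j+1}=-q_j$ a.e.\ on $I$. The left-hand side is continuous and the
right-hand side vanishes outside $E$, so both vanish on $I$. By induction, all
$r_j$ and $q_j$ vanish on $I$. From $q_4=0$ and the continuity of $p$ we get
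$p=0$ on $I$. The truncations at $s$ of all these functions therefore remain in
their respective spaces, and they again satisfy~\eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
\textbf{Step 1: The spaces.}
First let $U=F=\R^3$. The operator
\[
  \iota\colon\cK_2\to\cK_1,\qquad
  \iota(\Psi,q_1,q_2,q_3,\kappa,r):=(\Psi,q_1,q_2,q_3,\kappa',r),
\]
is bounded and injective with dense range. For $\phi=(\Psi,\theta)\in\cD$,
identity~\eqref{eq:comm} shows that $\theta$ and the functions
$r_j:=D^{j+1}\theta+\sM\Psi^{(j)}$ solve~\eqref{eq:chain} for
$z=\iota\Lambda\phi$. Hence $R\iota\Lambda\phi=\phi$. Define
\[
  \cH_2:=R\iota\cK_2,\qquad\cH_1:=R\cK_1,
\]
with the inner products transported from $\cK_2$ and $\cK_1$. This is possible
because $R\iota$ and $R$ are injective. Both spaces are continuously embedded in
$H^1(\R;\R^3)$, and both contain $\cD$ as a dense subspace by
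Lemma~\ref{lem:dense}. Both satisfy~\eqref{eq:loc}, since $\Lambda$ and $\iota$
do not increase supports. For $i=1,2$ choose a unitary operator
$\cL\colon\cH_i\to L^2(\R;\R^3)$. Lemma~\ref{lem:real} then provides a process
$X$ such that Assumption~\ref{ass} holds with $\cH=\cH_i$.

We will use the following special elements. If $z=(0,0,0,0,p,r)$ with
$p,r\in C_c^\infty(\R)$, then $Rz=(0,\theta)$ with
\[
  \theta(t)=D^{-6}(r+\one_Ep)(t)
  =\frac1{5!}\int_{-\infty}^t(t-\tau)^5e^{\tau-t}(r+\one_Ep)(\tau)\rd\tau .
\]
If $p$ and $r$ vanish on an open interval $I\ni s$, then $\theta$ vanishes on
$I$ provided that
\begin{equation}\label{eq:moments}
  \int_{-\infty}^s\tau^ie^\tau(r+\one_Ep)(\tau)\rd\tau=0,\qquad0\le i\le5 .
\end{equation}
For given $p$, this can be achieved with $r$ supported in any prescribed open
interval to the left of $I$, as the functions $\tau^ie^\tau$ are linearly
independent there.

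\textbf{Step 2: Part~\ref{three:a}.}
Take $\cH=\cH_2$. For $u=R\iota(\Psi,q_1,q_2,q_3,\kappa,r)$ let
$\kappa_u:=\kappa$. Lemma~\ref{lem:R} gives property~\ref{hid:i} of
Lemma~\ref{lem:hidden}. Given a bounded open interval $I$, choose
$\kappa\in C_c^\infty(\R)$ with $\kappa=1$ on $I$, and choose $r$ to the left of
$I$ such that~\eqref{eq:moments} holds for $p=\kappa'$. Then
$u=R\iota(0,0,0,0,\kappa,r)$ verifies property~\ref{hid:ii}. So no bounded open
interval splits $X$.

\textbf{Step 3: Part~\ref{three:b}.}
Take $\cH=\cH_1$. By Lemmas~\ref{lem:R} and~\ref{lem:split}, every open interval
splits $X$. Let $J:=(0,1)$. The functional $Rz\mapsto\int_Jp\rd t$ is bounded on
$\cH$. It vanishes on $C_c^\infty(J;\R^3)$, where $p=(\sK\Psi^{(4)})'$. Choose
$p,r\in C_c^\infty((0,\frac12))$ such that $\int_Jp\rd t=1$
and~\eqref{eq:moments} holds for $s=1$. Then $R(0,0,0,0,p,r)$ has compact
support in $J$ but is not in the closure of $C_c^\infty(J;\R^3)$.
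So~\eqref{eq:syn} fails.

\textbf{Step 4: Higher dimensions.}
Write $U=\R^3\oplus U'$ and let $V'$ be a Hilbert space with a dense
Hilbert--Schmidt embedding into $U'$. Replace $\cH_i$ by
$\cH_i\oplus H^1(\R;V')$, take $F=\R^3\oplus V'$, and apply
Lemma~\ref{lem:real} with $V=F$. The second summand satisfies~\eqref{eq:loc} and
the criterion of Lemma~\ref{lem:split}, so Steps~2 and~3 carry over.
\end{proof}

\begin{remark}
The law of $X$ depends only on the precision form, which is explicit
by~\eqref{eq:Lambda} and has bounded measurable coefficients. By
Theorem~\ref{thm:main}, no finite-dimensional example as in
Theorem~\ref{thm:three}\ref{three:a} can be stationary, and none can be written
with a local operator $\cL$.
\end{remark}

\subsection{A stationary construction in infinite dimensions}
Here the hidden component is an Ornstein--Uhlenbeck process. It is observed only
in sums with independent Ornstein--Uhlenbeck processes which vary more and more
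slowly.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $U=\ell^2(\N)$, and let $\cK$ be the Hilbert space of sequences
$x=(x_j)_{j\ge0}$ in $H^1(\R)$ with
\[
  \|x\|_\cK^2:=\sum_{j\ge0}\|2^jx_j'+2^{-j}x_j\|_{L^2}^2
  =\sum_{j\ge0}\bigl(4^j\|x_j'\|_{L^2}^2+4^{-j}\|x_j\|_{L^2}^2\bigr)<\infty .
\]
For a real sequence $\xi=(\xi_j)_{j\ge0}$ define
\[
  (C\xi)_j:=4^{-j}(\xi_j-2^{-j}\xi_0),\qquad j\ge1,
\]
and apply $C$ to elements of $\cK$ pointwise in time. If $Cx=0$ on an open
interval $I$, then $4^j\|x_j'\|_{L^2(I)}^2=\|x_0'\|_{L^2(I)}^2$ for all $j$. By
summability, $x_0$ is constant on $I$. Taking $I=\R$ shows that $C$ is injective
on $\cK$.

Let $\cH:=C\cK$ with the transported inner product, and set
$\cL(Cx):=(2^jx_j'+2^{-j}x_j)_{j\ge0}$. After shifting the index by one, this is
a unitary operator from $\cH$ onto $L^2(\R;U)$. We have
$\|(Cx)_j\|_{H^1}\le2^{1-j}\|x\|_\cK$, so Lemma~\ref{lem:real} applies with
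$V=\{y:\sum_jj^2y_j^2<\infty\}$. It yields a stationary process $X$.

The map $C$ is also injective on the Hilbert space
$F_0:=\{\xi:\sum_j4^j\xi_j^2<\infty\}$. Let $F:=CF_0$ with the transported norm.
This space is continuously embedded in $U$ and contains all finitely supported
sequences. Since $C_c^\infty(\R;F_0)$ is dense in $\cK$, Assumption~\ref{ass}
holds. On $\cD$ the operator $\cL$ has the stated form, with
$B_1C\xi=(2^j\xi_j)_j$ and $B_0C\xi=(2^{-j}\xi_j)_j$.

It remains to apply Lemma~\ref{lem:hidden} with $\kappa_{Cx}:=x_0$.
Property~\ref{hid:i} was shown above. For~\ref{hid:ii}, let
$\eta\in C_c^\infty(\R)$ equal one on an interval $(-T,T)\supseteq I$, and put
$x_j(t):=2^{-j}\eta(4^{-j}t)$. Then
$\|x\|_\cK^2=\sum_j4^{-j}\|\eta\|_{H^1}^2<\infty$, and on $I$ we have $Cx=0$ and
$x_0=1$.
\end{proof}

\section{Fractional stochastic evolution equations on $\R$}\label{sec:frac}

\subsection{Setting}

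\begin{assumption}\label{ass:frac}
The operator $-A$ generates an exponentially stable $C_0$-semigroup
$(S(t))_{t\ge0}$ on $U$. The operator $Q\in\LO(U)$ is self-adjoint, nonnegative
and injective, and $\gamma>\frac12$ is such that
$\int_0^\infty\|t^{\gamma-1}S(t)Q^{1/2}\|_{\LO_2(U)}^2\rd t<\infty$.
\end{assumption}

The mild solution to~\eqref{eq:frac} and the associated fractional integral are
\begin{align*}
  Z_\gamma(t)&:=\frac1{\Gamma(\gamma)}\int_{-\infty}^t
  (t-r)^{\gamma-1}S(t-r)\rd W^Q(r),\\
  \fI^\gamma g(t)&:=\frac1{\Gamma(\gamma)}\int_{-\infty}^t
  (t-r)^{\gamma-1}S(t-r)g(r)\rd r,
\end{align*}
where $W^Q$ is a two-sided (cylindrical) $Q$-Wiener process. The process
$Z_\gamma$ is mean-square continuous and colored by $\fI^\gamma Q^{1/2}$, see
\cite[Propositions~4.6 and~4.14]{KW}. These facts follow from the It\^o isometry
and the stochastic Fubini theorem, and they use no lower bound on $Q$. The
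operator $\fI^\gamma$ is the Fourier multiplier with symbol
\[
  (i\omega+A)^{-\gamma}
  =\frac1{\Gamma(\gamma)}\int_0^\infty t^{\gamma-1}e^{-i\omega t}S(t)\rd t,
\]
acting on the complexification of $U$. These fractional powers are injective and
obey the law of exponents \cite[Section~2.6]{Pazy}. Let $U_0:=Q^{1/2}U$ with the
norm $\|Q^{-1/2}\,\cdot\,\|_U$. Then Assumption~\ref{ass}\ref{ass:i} holds with
\[
  \cH=\fI^\gamma L^2(\R;U_0),\qquad
  \|\fI^\gamma g\|_\cH=\|g\|_{L^2(\R;U_0)} .
\]

\subsection{Markov behavior}
We call $Q$ \emph{compatible} with the semigroup if the latter restricts to an
exponentially stable $C_0$-semigroup on $U_0$. This holds if $Q$ is boundedly
invertible, and also if $Q$ commutes with every $S(t)$.

\begin{theorem}\label{thm:frac}
Let Assumption~\textup{\ref{ass:frac}} hold. If $\gamma\in\N$, then $Z_\gamma$
is weakly Markov. If $Q$ is compatible with the semigroup, then $Z_\gamma$ is
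weakly Markov if and only if $\gamma\in\N$.
\end{theorem}

\begin{proof}
\textbf{Step 1: The integer case.}
Let $\gamma=N$ and let $u=\fI^Ng\in\cH$ vanish on an open interval $I$. Put
$u_0:=g$ and $u_k:=\fI^kg$. For $s<t$ we have
\begin{equation}\label{eq:voc}
  u_{k+1}(t)=S(t-s)u_{k+1}(s)+\int_s^tS(t-r)u_k(r)\rd r .
\end{equation}
If $u_{k+1}=0$ on $I$, we divide by $t-s$ and let $s\uparrow t$ to see that $u_k$
vanishes at its Lebesgue points in $I$. Hence $u_0,\dots,u_N$ vanish on $I$. For
$s\in I$, identity~\eqref{eq:voc} now gives $u_{k+1}^{s+}=\fI^1(u_k^{s+})$. So
$u^{s\pm}=\fI^N(g^{s\pm})$, and Lemma~\ref{lem:split} shows that $I$ splits
$Z_N$.

\textbf{Step 2: The fractional case.}
Let $Q$ be compatible and let $-A_0$ be the generator on $U_0$. Write
$\gamma=n-\alpha$ with $n\in\N$ and $\alpha\in(0,1)$. For $y\in\dom A_0$, the
function
\[
  t\mapsto\one_{(0,\infty)}(t)\,t^{\alpha-1}\bigl(S(t)y-e^{-t}y\bigr)
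\]
is $O(t^\alpha)$ at zero, its derivative is $O(t^{\alpha-1})$ there, and both
decay exponentially. It thus belongs to $W^{1,1}(\R;U_0)$, and taking Fourier
transforms yields
\[
  (i\omega+A_0)^{-\alpha}y=(i\omega+1)^{-\alpha}y+O(|\omega|^{-1}),
  \qquad|\omega|\to\infty .
\]
Fix $x\in\dom A_0^{n+1}$ with $x\ne0$. Expanding $(i\omega+A_0)^nx$, we obtain
\[
  (i\omega+A_0)^\gamma x=(i\omega+A_0)^{-\alpha}(i\omega+A_0)^nx
  =(i\omega)^n(i\omega+1)^{-\alpha}x+O(|\omega|^{n-1}).
\]
Since $n-1<\gamma$, the continuous function
$m(\omega):=\|(i\omega+A_0)^\gamma x\|_{U_0}^2$ satisfies
\begin{equation}\label{eq:asymp}
  |\omega|^{-2\gamma}m(\omega)\to\|x\|_{U_0}^2>0,\qquad|\omega|\to\infty .
\end{equation}
For $\phi,\psi\in C_c^\infty(\R)$, the functions $\phi x$ and $\psi x$ therefore
belong to $\cH$, and Plancherel's theorem gives
$\langle\phi x,\psi x\rangle_\cH=\int m\,\hat\phi\,\overline{\hat\psi}\rd\omega$,
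with the unitary Fourier transform.

Suppose that $Z_\gamma$ is weakly Markov. By Lemma~\ref{lem:split}, this
integral vanishes whenever the supports of $\phi$ and $\psi$ lie strictly on
opposite sides of a point. Letting $\psi$ approach the Dirac measure at zero, we
see that the Fourier transform of $m$ is supported at the origin. So $m$ is a
polynomial. Its degree is $2\gamma$ by~\eqref{eq:asymp}, and it is even because
$m\ge0$. This contradicts $\gamma\notin\N$.
\end{proof}

Injectivity of $Q$ cannot replace compatibility, even for the heat semigroup.

\begin{example}\label{ex:frac}
Let $U=L^2(0,1)$ and let $-A$ be the Dirichlet Laplacian, with $A$ having
eigenvalues $\lambda_j>0$. Let $\Sigma$ be multiplication by $2\cdot\one_E-1$,
with $E$ as in Section~\ref{sec:counter}, and set $Q:=\Sigma A^{-2}\Sigma$. This
operator is injective and of trace class, so Assumption~\ref{ass:frac} holds for
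all $\gamma>\frac12$. We claim that $Z_\gamma$ is weakly Markov for every such
$\gamma$.

If $f$ and $\Sigma f$ are both continuous, then $f\pm\Sigma f=0$. Since
$U_0=\Sigma\dom A$, it follows that $U_0\cap\dom A=\{0\}$. By
Theorem~\ref{thm:frac} we may assume that $\gamma=n-\alpha$ with
$\alpha\in(0,1)$. Let $u=\fI^\gamma g\in\cH$ vanish on $I=(a,b)$. The
coordinates in the eigenbasis of $A$ satisfy
$g_j=(\partial_t+\lambda_j)^n(\fI^\alpha u)_j$ in the sense of distributions.
Differentiating under the integral gives
\[
  g(t)=\frac1{\Gamma(-\gamma)}\int_{-\infty}^a(t-r)^{-\gamma-1}S(t-r)u(r)\rd r
  \qquad\text{for a.e.\ }t\in I .
\]
The right-hand side lies in $\ran S(t-a)\subseteq\dom A$ and the left-hand side
lies in $U_0$, so both vanish. Writing $(t-r)^{-\gamma-1}$ as a Laplace
transform, we obtain
\[
  \int_0^\infty\sigma^\gamma e^{-\sigma(t-a)}
  \int_{-\infty}^ae^{(\sigma+\lambda_j)(r-a)}u_j(r)\rd r\rd\sigma=0,
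  \qquad t\in I .
\]
By analyticity this holds for all $t>a$. The injectivity of the Laplace
transform, used twice, shows that $u=0$ on $(-\infty,a)$. Hence $u^{s-}=0$ for
$s\in I$, and $I$ splits $Z_\gamma$ by Lemma~\ref{lem:split}. In this example,
every time window determines the entire past.
\end{example}

\appendix

\section{Auxiliary results}\label{app}

\subsection{Families of constant rank}

\begin{lemma}\label{lem:rank}
Let $C\subseteq\R$ be nonempty, and consider finitely many continuous functions
$\Phi$ on $C$ whose values are linear maps from a Euclidean space into a Hilbert
space. Then all of them have constant rank on some nonempty relatively open
subset of $C$. Wherever $\Phi$ has constant rank, $\Phi^\dagger$ and the
orthogonal projection $\Phi\Phi^\dagger$ onto $\ran\Phi$ are continuous. If $C$
is an interval and $\Phi$ is locally absolutely continuous, then they are
locally absolutely continuous there.
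\end{lemma}

\begin{proof}
Ranks are bounded, integer-valued and lower semicontinuous. They are therefore
all constant near a point at which their sum is maximal. Moreover,
\[
  \Phi^\dagger=\Bigl(\frac1{2\pi i}\oint z^{-1}(z-\Phi^*\Phi)^{-1}\rd z\Bigr)\Phi^*,
\]
where the contour surrounds the nonzero eigenvalues of $\Phi^*\Phi$ but not
zero. If the rank is constant, the contour can be chosen locally constant.
\end{proof}

\subsection{Processes with a prescribed Cameron--Martin space}

\begin{lemma}\label{lem:real}
Let $V$ be a Hilbert space with a Hilbert--Schmidt embedding into $U$. Let $\cH$
be a Hilbert space which is continuously embedded in $H^1(\R;V)$, and let
$\cL\colon\cH\to L^2(\R;U)$ be unitary. Then there is a process $X$ such that
Assumption~\textup{\ref{ass}\ref{ass:i}} holds with $\dom\cL=\cH$. If the
translations act unitarily on $\cH$, then $X$ is stationary.
\end{lemma}

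\begin{proof}
The operator $\cL^{-1}$ is bounded on $L^2(\R;U)$. The evaluations
$\delta_t\colon\cH\to V$ are bounded, with
$\|\delta_t-\delta_s\|\le C|t-s|^{1/2}$. Hence $t\mapsto\delta_t$ is continuous
with values in $\LO_2(\cH;U)$. Let $(u_n)$ be an orthonormal basis of $\cH$ and
let $(\xi_n)$ be independent standard normal variables. Then
$X(t):=\sum_n\xi_nu_n(t)$ defines a centered, mean-square continuous Gaussian
process in $U$, and
\[
  \E\langle X,\phi\rangle_{L^2}^2
  =\sum_n\langle\cL u_n,\cL^{-*}\phi\rangle_{L^2}^2
  =\|\cL^{-*}\phi\|_{L^2}^2 .
\]
The law of $X$ does not depend on the basis, which gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Iwata}
K.~Iwata, \emph{The inverse of a local operator preserves the Markov property},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 19 (1992), pp.~223--253.

\bibitem{IS}
K.~Iwata and J.~Sch\"afer, \emph{Markov property and cokernels of local
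operators}, Hokkaido University Preprint Series in Mathematics, 283 (1995).

\bibitem{KM}
G.~Kallianpur and V.~Mandrekar, \emph{The Markov property for generalized
Gaussian random fields}, Ann. Inst. Fourier (Grenoble), 24 (1974), no.~2,
pp.~143--167.

\bibitem{KW}
K.~Kirchner and J.~Willems, \emph{Multiple and weak Markov properties in Hilbert
spaces with applications to fractional stochastic evolution equations},
arXiv:2310.13536. Numbering refers to the version of October 2023.

\bibitem{Kunsch}
H.~K\"unsch, \emph{Gaussian Markov random fields}, J. Fac. Sci. Univ. Tokyo
Sect. IA Math., 26 (1979), pp.~53--73.

\bibitem{Kusuoka}
S.~Kusuoka, \emph{Markov fields and local operators}, J. Fac. Sci. Univ. Tokyo
Sect. IA Math., 26 (1979), pp.~199--212.

\bibitem{LM}
N.~Levinson and H.~P. McKean, Jr., \emph{Weighted trigonometrical approximation
on $R^1$ with application to the germ field of a stationary Gaussian noise},
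Acta Math., 112 (1964), pp.~99--143.

\bibitem{LRL}
F.~Lindgren, H.~Rue, and J.~Lindstr\"om, \emph{An explicit link between Gaussian
fields and Gaussian Markov random fields: the stochastic partial differential
equation approach}, J. R. Stat. Soc. Ser. B, 73 (2011), pp.~423--498.

\bibitem{Molchan}
G.~M. Molchan, \emph{Characterization of Gaussian fields with Markovian
property}, Dokl. Akad. Nauk SSSR, 197 (1971), pp.~784--787.

\bibitem{Pazy}
A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial
Differential Equations}, Springer, New York, 1983.

\bibitem{Pitt}
L.~D. Pitt, \emph{A Markov property for Gaussian processes with a
multidimensional parameter}, Arch. Rational Mech. Anal., 43 (1971),
pp.~367--391.

\bibitem{Rockner}
M.~R\"ockner, \emph{Generalized Markov fields and Dirichlet forms}, Acta Appl.
Math., 3 (1985), pp.~285--311.

\bibitem{Rozanov}
Yu.~A. Rozanov, \emph{Markov Random Fields}, Springer, New York, 1982.

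\bibitem{RueHeld}
H.~Rue and L.~Held, \emph{Gaussian Markov Random Fields: Theory and
Applications}, Chapman \& Hall/CRC, Boca Raton, 2005.

\end{thebibliography}

\end{document}
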